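\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}^{N-1}}
\newcommand{\vv}{\mathrm{v}}
\newcommand{\ww}{\mathrm{w}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\,\mathrm{d}}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\bary}{bar}

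\title[Merging clusters]{Merging clusters: A short proof of multiplicity for the Allen--Cahn system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andrade, Corona, Nardulli, Piccione and Ponciano bounded from below, in topological terms, the number of solutions of the Allen--Cahn system with any number of phases on a closed parallelizable manifold, when the volume and the temperature are small. We give a short proof that uses no information about isoperimetric clusters, not even their existence. Two slightly overlapping clusters can be merged with a saving in perimeter that exceeds the cost of restoring the lost volume, and this forces states of low energy to concentrate. Volume-preserving charts carry a single Euclidean function to every point of the manifold without disturbing the constraint.
\end{abstract}

\maketitle

\section{Introduction}

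Counting the critical points of area on a closed manifold is an old problem, posed by Yau \cite{Yau} for minimal hypersurfaces and solved in low dimensions by Song \cite{Song}. Less is known when volumes are prescribed, especially when several regions share their boundaries. Replacing area by the Allen--Cahn energy leads to a functional on a Hilbert space, where classical critical point theory applies.

This energy comes from the study of phase separation \cite{AC,CH}. For a mixture of several fluids it converges, as the temperature parameter vanishes, to the area of the interfaces weighted by surface tensions \cite{Baldo}. When the volumes are small, the topology of the manifold forces many critical points. This was proved for two phases in \cite{BNOP,BCNOP}, for three in \cite{ACNPR}, and for any number by Andrade, Corona, Nardulli, Piccione and Ponciano \cite{ACNPP}; see also the survey \cite{ANP}. Our purpose is to give a short proof of the theorem of \cite{ACNPP}.

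\medskip
Let $(M,g)$ be a closed Riemannian manifold of dimension $N\ge2$, and let $m\ge1$. For $\eps>0$ and $\vv\in\R^m$ we consider
\[
\cE_{\eps,\vv}(u)=\int_M\Big(\frac\eps2|\nabla_g u|^2+\frac1\eps W(u)\Big)\de v_g
\quad\text{on}\quad
W^{1,2}_{\vv}=\Big\{u\in W^{1,2}(M,\R^m):\int_Mu\de v_g=\vv\Big\}.
\]
Its critical points solve $-\eps\Delta_gu+\eps^{-1}\nabla W(u)=\lambda$ for some $\lambda\in\R^m$. A critical point $u$ is \emph{nondegenerate} if $\xi=0$ is the only function of mean zero for which $-\eps\Delta_g\xi+\eps^{-1}\nabla^2W(u)\xi$ is constant. We write $\cat(M)$ for the Lusternik--Schnirelmann category of $M$, normalized so that a point has category one, and $\cP_1(M)$ for the sum of its Betti numbers.

A nonnegative $W\in C^2(\R^m)$ defines a pseudodistance
\[
d(y,z)=\inf\Big\{\int_0^1\sqrt{2W(\gamma)}\,|\gamma'|\de s:\ \gamma\in C^1([0,1],\R^m),\ \gamma(0)=y,\ \gamma(1)=z\Big\}.
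\]

\begin{definition}\label{def:W}
We call $W$ a \emph{multi-well potential} if the following hold.
\begin{itemize}
\item[$(W_0)$] Its zeros, the \emph{wells}, are $z_0=0$ and $m$ linearly independent vectors $z_1,\dots,z_m$, and
\[
d(z_i,z_j)<d(z_i,0)+d(0,z_j)\qquad\text{for all } i,j\ge1.
\]
\item[$(W_1)$] $|\nabla^2W(z)|\le C(1+|z|^{p-2})$ for some $p>2$ with $(N-2)p<2N$.
\item[$(W_2)$] $W(z)\ge|z|^2/C$ for large $|z|$.
\end{itemize}
We set $\mathcal C=\{\sum_{i=1}^mt^iz_i:t^i\ge0\}$.
\end{definition}

Every potential admitted in \cite{ACNPP} satisfies these conditions. The weights used there are $\omega_{ij}=d(z_i,z_j)/\sqrt2$.

\begin{theoremletter}\label{thm:main}
Let $(M,g)$ be closed and parallelizable, let $W$ be a multi-well potential, and let $\vv\in\mathcal C\setminus\{0\}$. There is $\alpha^*>0$ with the following property. For each $\alpha\in(0,\alpha^*)$ there is $\eps^*>0$ such that, for all $\eps\in(0,\eps^*)$, the functional $\cE_{\eps,\alpha\vv}$ has
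\begin{itemize}
\item[(i)] at least $\cat(M)+1$ critical points;
\item[(ii)] at least $2\cP_1(M)-1$ critical points, if all of them are nondegenerate.
\end{itemize}
\end{theoremletter}

\begin{remark}\label{rem:cone}
Theorem A of \cite{ACNPP} is stated for $\vv\in\R^m_{>0}$. Its proof takes the components of $\vv$ to be the volumes of the phases, which amounts to reading $\vv$ in the basis $z_1,\dots,z_m$. In that basis $\R^m_{>0}$ is the interior of $\mathcal C$, so our statement contains theirs. If positivity is instead read in a basis unrelated to the wells, the statement is false: Appendix~\ref{app} gives an example with $z_1=-1$ and $\vv=1$ that has only one critical point.
\end{remark}

Like the earlier proofs, ours follows the photography method of Benci and Cerami \cite{BC1,BC2}, which maps $M$ into a low sublevel and back. The difference is in the two maps. For the first, \cite{ACNPP} needs the existence and boundedness of a weighted isoperimetric cluster, the regularity of its interfaces \cite{White,Leonardi}, and Almgren's volume-fixing variations \cite{Almgren}. It then selects corrected clusters and their recovery sequences continuously over $M$. For the second, it adapts a concentration theorem from \cite{ACNPR}. We use none of these. The first map becomes one explicit formula, and concentration follows from two elementary lemmas, one for merging clusters and one for adjusting their volumes. We rely on classical critical point theory and basic facts about $BV$ functions, and we prove the form of $\Gamma$-convergence that we need.

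Several ideas come from elsewhere. Concentration by strict subadditivity is the principle of Lions \cite{Lions}. The closest instance we know is due to Nardulli and Pratelli \cite[Lemma 4.1]{NP}, who treat equal surface tensions through the existence and connectedness of minimizers. They also work in volume-preserving charts; we build such charts by a triangular map of Knothe's type \cite{Knothe}. Translating one set until it overlaps another goes back to Lieb \cite{Lieb}. The averaging in our merging lemma is modeled on randomized rounding for labeling problems \cite{KT}.

\smallskip
Section~\ref{sec:tools} collects the classical tools, and Section~\ref{sec:outline} states the three propositions on which the proof rests. The photography map is built in Section~\ref{sec:photo} and the barycenter map in Section~\ref{sec:bary}. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

\section{Main Tools and Preliminaries}\label{sec:tools}

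\subsection*{Abstract photography method}

\begin{theoremletter}[cf.\ \cite{BC1,BC2}]\label{thm:abstract}
Let $\mathfrak M$ be a closed affine subspace of a Hilbert space, and let $\cE\in C^2(\mathfrak M)$ be bounded below and satisfy the Palais--Smale condition. Suppose that $\varphi\colon M\to\{\cE<c\}$ and $\beta\colon\{\cE<c\}\to M$ are continuous and that $\beta\circ\varphi$ is homotopic to the identity. Then $\{\cE<c\}$ contains at least $\cat(M)$ critical points. If the Hessian at every critical point is invertible and has finite index, then $\cE$ has at least $2\cP_1(M)-1$ critical points.
\end{theoremletter}

\begin{proof}
We may assume that $\{\cE<c\}$ contains finitely many critical points. Choose a regular value $c'<c$ with $\varphi(M)\subset X:=\{\cE\le c'\}$. Then $X$ dominates $M$, so $\cat(X)\ge\cat(M)$ and $\dim H_*(X)\ge\cP_1(M)$. By the Lusternik--Schnirelmann theorem \cite{Palais}, $X$ contains at least $\cat(X)$ critical points. In the nondegenerate case, the Morse inequalities \cite[Chapter I]{Chang} give at least $\dim H_*(X)$ critical points in $X$ and at least $\dim H_*(\mathfrak M,X)$ outside it. The last number is $\dim H_*(X)-1$, because $\mathfrak M$ is contractible.
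\end{proof}

The analytic hypotheses hold for $\cE_{\eps,\vv}$. By $(W_1)$ and Rellich's theorem, it is the sum of $\frac\eps2\|u\|^2_{W^{1,2}}$ and a $C^2$ functional whose gradient and Hessians are compact. By $(W_2)$ its sublevels are bounded. Hence it satisfies the Palais--Smale condition, and its Hessian at a nondegenerate critical point is invertible and has finite index.

\subsection*{Multi-isoperimetric problem}

If $u$ is a $BV$ function with finitely many values, its jump set $J_u$ is rectifiable and has finite $\cH$ measure. Moreover, any function $T$ of its values is again $BV$, and $|D(T\circ u)|=|T(u^+)-T(u^-)|\,\cH\llcorner J_u$; see \cite[Chapters 3 and 4]{AFP}. When the values are wells and $O\subset\R^N$ is open, we set
\[
\cP(u;O)=\int_{J_u\cap O}d(u^+,u^-)\de\cH,\qquad\cP(u)=\cP(u;\R^N).
\]
Distinct wells are at positive $d$-distance, so $\cP$ is comparable to the area of the jump set.

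From now on $\vv$ is fixed. After relabeling, $\vv=\sum_{i=1}^k\ww^iz_i$ with all $\ww^i>0$. A \emph{cluster} is a compactly supported $a\in BV(\R^N,\R^m)$ with values in $\{z_0,\dots,z_k\}$. We write
\[
\Omega_a=\{a\ne0\},\qquad V(a)=\big(|\{a=z_i\}|\big)_{i=1}^k,\qquad\cI=\inf\{\cP(a):V(a)=\ww\}<\infty.
\]
Thus $V(a)=\ww$ exactly when $\int a=\vv$. Dilation by $r$ multiplies $V$ by $r^N$ and $\cP$ by $r^{N-1}$. If $\rho$ is a probability density supported in $\overline B_s$, and $A$ is $\Omega_a$ or one of the sets $\{a=z_i\}$, $i\ge1$, then
\begin{equation}\label{eq:moll}
\|\rho*\chi_A-\chi_A\|_{L^1}\le s\Per(A)\le Cs\,\cP(a).
\end{equation}

\subsection*{$\Gamma$-convergence results}

On $\R^N$ put $e_\eps(u)=\frac\eps2|\nabla u|^2+\frac1\eps W(u)$ and $E_\eps(u;O)=\int_Oe_\eps(u)$, omitting $O$ when $O=\R^N$. The next result is a version of Baldo's theorem \cite{Baldo}. We include a proof because our hypotheses differ from his and we need compact supports. The upper bound is obtained by mollification, in the spirit of \cite{CDL,Poliakovsky}.

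\begin{proposition}\label{prop:gamma}
\leavevmode
\begin{itemize}
\item[(i)] Let $B$ be a ball, $\eps_n\to0$ and $\sup_nE_{\eps_n}(u_n;B)<\infty$. Then a subsequence converges in $L^1(B)$ to a $BV$ function $u$ whose values are wells. Along it, $\cP(u;O)\le\liminf_nE_{\eps_n}(u_n;O)$ for every open $O\subset B$.
\item[(ii)] Let $a$ be a cluster and $c>\cP(a)$. There is $R>0$ such that, for all small $\eps$, some $a_\eps\in C^1_c(B_R,\R^m)$ satisfies $\int a_\eps=\int a$ and $E_\eps(a_\eps)<c$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The function $f_i=\min\{d(\cdot,z_i),\max_jd(z_j,z_i)\}$ is bounded and Lipschitz, with slope at most $\sqrt{2W}$. Hence $|\nabla(f_i\circ u_n)|\le e_{\eps_n}(u_n)$. Along a subsequence, each $f_i\circ u_n$ therefore converges a.e.\ to a $BV$ function, and $W(u_n)\to0$ a.e. The $f_i$ separate the wells, so $u_n$ converges a.e.\ to a $BV$ function $u$ whose values are wells. By $(W_2)$ the sequence is bounded in $L^2$, so it converges in $L^1$.

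For $i<j$, let $K_{ij}$ be a compact subset of the part of $J_u\cap O$ that separates $z_i$ from $z_j$. Choose disjoint open neighborhoods $O_{ij}\subset O$ of these sets. Lower semicontinuity of the total variation gives
\[
\sum_{i<j}d(z_i,z_j)\cH(K_{ij})\le\sum_{i<j}|D(f_i\circ u)|(O_{ij})\le\liminf_nE_{\eps_n}(u_n;O).
\]
Now take the supremum over the $K_{ij}$.

(ii) Fix $\theta>1$ with $\theta\cP(a)<c$. For $i<j$ take a nearly optimal path $\gamma$ from $z_i$ to $z_j$, constant near its ends. Reparametrize it by $\mathrm dt/\mathrm ds=\big((|\gamma'|^2+\delta)/(2W(\gamma)+\delta)\big)^{1/2}$ with $\delta$ small, and extend it by constants. This gives $q_{ij}\in C^1(\R,\R^m)$ such that
\[
h_{ij}:=\tfrac12|q_{ij}'|^2+W(q_{ij})\quad\text{satisfies}\quad\int_\R h_{ij}\le\theta\,d(z_i,z_j).
\]
Choose $r$ so that every $h_{ij}$ has compact support in $(-r,r)$. Let $\rho$ be a smooth radial probability density with $\{\rho>0\}=B_r$, and put $H(t)=\int_{\{x^1<t\}}\rho$. There is $\Phi\in C^1(\R^m,\R^m)$ with
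\[
\Phi\big(z_i+H(t)(z_j-z_i)\big)=q_{ij}(t)\qquad\text{for all }t\in\R\text{ and }i<j.
\]
Indeed, $H'>0$ on $(-r,r)$, and the segments $[z_i,z_j]$ meet only at the wells, near which the prescribed values are constant. Note that $\Phi$ fixes the wells. Set $a_\eps=\Phi(\rho_\eps*a)$, where $\rho_\eps=\eps^{-N}\rho(\cdot/\eps)$, and let $\mu=\cH\llcorner J_a$.

Since $\Phi$ and $W\circ\Phi$ are Lipschitz on bounded sets, the Poincar\'e inequality gives
\[
\eps\,e_\eps(a_\eps)(x)\le C\min_i\eps^{-N}\int_{B_{r\eps}(x)}|a-z_i|\le C\eps^{1-N}\mu(B_{r\eps}(x)).
\]
So $g_\eps(x)=\eps^Ne_\eps(a_\eps)(x)/\mu(B_{r\eps}(x))$, with $0/0=0$, is uniformly bounded. By Fubini's theorem,
\[
E_\eps(a_\eps)=\int\!\!\int_{B_r}g_\eps(y+\eps x)\de x\de\mu(y).
\]
At $\mu$-a.e.\ $y$, the blow-ups $a(y+\eps\,\cdot)$ converge to a function equal to $z_i$ on $\{x\cdot\nu<0\}$ and to $z_j$ on $\{x\cdot\nu>0\}$, for some unit vector $\nu$ and some $i<j$. The blow-ups of $\mu$ converge to $\cH\llcorner\nu^\perp$. Hence $a_\eps(y+\eps x)\to q_{ij}(x\cdot\nu)$ in $C^1_{\rm loc}$, and for $x\in B_r$
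\[
g_\eps(y+\eps x)\to\frac{h_{ij}(x\cdot\nu)}{A(x\cdot\nu)},\qquad\text{where }A(t)=\cH(B_r\cap\{x^1=t\}).
\]
The integral of this limit over $B_r$ is $\int_\R h_{ij}$. By dominated convergence, $\lim_{\eps\to0}E_\eps(a_\eps)\le\theta\cP(a)$.

Finally, $\int(a-a_\eps)=O(\eps)$ by \eqref{eq:moll}. Fix a smooth probability density $\phi$ with compact support disjoint from that of $a$, and add $\phi\int(a-a_\eps)$ to $a_\eps$. This corrects the integral. It costs $O(\eps)$ in energy, because $W(z)=O(|z|^2)$ near $0$.
\end{proof}

\section{Outline for the Photography Method}\label{sec:outline}

Embed $M$ smoothly in a Euclidean space, with diameter at most $1$. Fix $\tau>0$ so that the nearest-point projection $\pi$ onto $M$ is well defined and continuous on $\mathcal T=\{x:\operatorname{dist}(x,M)<\tau\}$. We shall apply Theorem~\ref{thm:abstract} at the level
\[
\sigma_\eta(\alpha)=(\cI+\eta)\,\alpha^{1-1/N},
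\]
where $\eta>0$ does not depend on $\alpha$ or $\eps$.

\subsection*{Photography Map}
Since $\eta$ is fixed, a nearly optimal cluster serves as well as a minimizer. We smooth one such cluster in $\R^N$, shrink it, and place it around each point of $M$.

\begin{proposition}\label{prop:photo}
For every $\eta>0$ there is $\alpha_1>0$ such that, for each $\alpha<\alpha_1$ and all sufficiently small $\eps$, there is a continuous map $\varphi\colon M\to\{\cE_{\eps,\alpha\vv}<\sigma_\eta(\alpha)\}$ for which $\varphi(p)$ is supported within Euclidean distance $\tau/2$ of $p$.
\end{proposition}

\subsection*{Barycenter Map}
For $u\in L^1(M,\R^m)\setminus\{0\}$ let
\[
\bary(u)=\frac{\int_Mx\,|u(x)|\de v_g}{\int_M|u|\de v_g},
\]
which depends continuously on $u$. To project this point to $M$, we must know that states of low energy do not split into distant pieces. The reason is the following binding inequality.

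\begin{proposition}\label{prop:binding}
For every $\delta>0$ there is $\eta_0>0$ such that any two clusters $a,b$ with $V(a)+V(b)=\ww$ and $|\Omega_a|,|\Omega_b|\ge\delta$ satisfy $\cP(a)+\cP(b)\ge\cI+\eta_0$.
\end{proposition}

Scaling would prove this if $V(a)$ and $V(b)$ were proportional. In general the strict inequality in $(W_0)$ is needed: if $k=2$ and $d(z_1,z_2)=d(z_1,0)+d(0,z_2)$, then two distant balls are optimal.

\begin{proposition}\label{prop:bary}
There are $\eta,\alpha_2>0$ such that, for each $\alpha<\alpha_2$ and all sufficiently small $\eps$, the map $\bary$ sends $\{\cE_{\eps,\alpha\vv}<\sigma_\eta(\alpha)\}$ into $\mathcal T$.
\end{proposition}

\section{Photography Map}\label{sec:photo}

Parallelizability is used only in the next lemma.

\begin{lemma}\label{lem:charts}
There are $\ell_0,C_0>0$ and volume-preserving charts $\Psi_p\colon B_{\ell_0}\to M$, smooth in $(p,x)$, with $\Psi_p(0)=p$ and the following property. If $\ell\le\ell_0$ and $O\subset B_\ell$ is open, then the Euclidean energy $E_\eps(u\circ\Psi_p;O)$ and the Riemannian energy of $u$ in $\Psi_p(O)$ differ by a factor of at most $1+C_0\ell$, for all $u$ and $\eps$.
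\end{lemma}

\begin{proof}
A global orthonormal frame identifies each $T_pM$ with $\R^N$. Let $J_p$ be the Jacobian of $\exp_p$, and write $x=(x^1,x')$. The map
\[
S_p(x)=\Big(\int_0^{x^1}J_p(t,x')\de t,\ x'\Big)
\]
also has Jacobian $J_p$, and $S_p(0)=0$, $DS_p(0)=\mathrm{Id}$. By compactness of $M$, the maps $\Psi_p=\exp_p\circ S_p^{-1}$ are charts on a common ball. They preserve volume, and $\Psi_p^*g$ differs from the Euclidean metric by $O(|x|)$, uniformly in $p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:photo}]
Choose a cluster $a$ with $V(a)=\ww$ and $\cP(a)<\cI+\eta/2$. Let $R$ and $a_\eps$ be given by Proposition~\ref{prop:gamma}(ii) with $c=\cI+\eta/2$. Put $r=\alpha^{1/N}$, assume $rR<\ell_0$, and for small $\eps$ define
\[
\varphi(p)\big(\Psi_p(x)\big)=a_{\eps/r}(x/r)\quad\text{for }x\in B_{rR},\qquad\varphi(p)=0\quad\text{elsewhere}.
\]
The function $(p,q)\mapsto\varphi(p)(q)$ is $C^1$ on $M\times M$, so $\varphi$ is continuous. Since $\Psi_p$ preserves volume, $\int_M\varphi(p)\de v_g=\alpha\vv$. Moreover,
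\[
\cE_{\eps,\alpha\vv}(\varphi(p))\le(1+C_0rR)\,r^{N-1}E_{\eps/r}(a_{\eps/r})\le(1+C_0rR)(\cI+\eta/2)\,\alpha^{1-1/N}.
\]
The bounds on the energy and on the support follow when $\alpha$ is small.
\end{proof}

\section{Barycenter Map}\label{sec:bary}

To prove the binding inequality we let the two clusters overlap in volume $t$. Merging them will save perimeter of order $t^{1-1/N}$, and restoring the volume will cost $O(t)$. The first lemma extends the familiar inequality $\Per(A\cup B)+\Per(A\cap B)\le\Per(A)+\Per(B)$ to several phases.

\begin{lemma}[Merging]\label{lem:merge}
There is $\kappa>0$ with the following property. For any clusters $a,b$ there is a cluster $c$ that equals $a+b$ outside $\Omega_a\cap\Omega_b$, agrees with $a$ or with $b$ at each point of $\Omega_a\cap\Omega_b$, and satisfies
\[
\cP(c)+\kappa\Per(\Omega_a\cap\Omega_b)\le\cP(a)+\cP(b).
\]
\end{lemma}

\begin{proof}
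In this proof $y,y',z,z'$ denote wells, and $[y]=d(y,0)$. By $(W_0)$,
\[
\gamma:=\max_{y,z\ne0}\frac{d(y,z)}{[y]+[z]}<1,\qquad\text{so}\qquad\kappa:=(1-\gamma)\min_{y\ne0}[y]>0.
\]
For $t\in(0,1)$ let $T_t(y,z)=y$ if $(1-t)[y]>t[z]$, and $T_t(y,z)=z$ otherwise. Note that $T_t(y,0)=y$ and $T_t(0,z)=z$. Let $\chi(y,z)=1$ if $y$ and $z$ are both nonzero, and $\chi(y,z)=0$ otherwise. We claim that
\begin{equation}\label{eq:point}
\int_0^1d\big(T_t(y,z),T_t(y',z')\big)\de t+\kappa\,|\chi(y,z)-\chi(y',z')|\le d(y,y')+d(z,z').
\end{equation}
The left side is a pseudodistance between pairs, and it is unchanged when the two entries of each pair are swapped. So we may assume $z=z'$ and $[y]\ge[y']$. The cases $z=0$ and $y=0$ are trivial. Otherwise put $\theta=[y]/([y]+[z])$ and $\theta'=[y']/([y']+[z])$. The integral equals
\[
\theta'd(y,y')+(\theta-\theta')d(y,z)
=\theta'd(y,y')+(1-\theta')\big([y]-[y']\big)\frac{d(y,z)}{[y]+[z]}
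\le\big(\theta'+\gamma(1-\theta')\big)d(y,y').
\]
If $y'\ne0$, the term with $\chi$ vanishes and \eqref{eq:point} follows. If $y'=0$, then $\theta'=0$ and the integral is at most $\gamma[y]\le d(y,y')-\kappa$. This proves the claim.

Apply \eqref{eq:point} to the two traces of the $BV$ function $(a,b)$, and integrate over its jump set. We obtain
\[
\int_0^1\cP\big(T_t(a,b)\big)\de t+\kappa\Per(\Omega_a\cap\Omega_b)\le\cP(a)+\cP(b).
\]
Thus $c=T_t(a,b)$ works for some $t$.
\end{proof}

Almgren's variations move volume across interfaces. We inflate each phase from the inside instead, pushing everything in the direction $e_1$. The volumes then depend affinely on the parameters, and the constants do not depend on the cluster.

\begin{lemma}[Restoring the volume]\label{lem:volume}
There are $t_0,L>0$ such that every cluster $a$ with $|V(a)-\ww|\le t_0$ satisfies $\cP(a)\ge\cI-L|V(a)-\ww|$.
\end{lemma}

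\begin{proof}
We may assume $\cP(a)\le\cI$. For $1\le i\le k$ let $\chi_i$ be the indicator of $\{a=z_i\}$. Let $\rho$ be a smooth probability density supported in $B_s$, and put $G_{ji}=\int\chi_j\,(\rho*\chi_i)$. By \eqref{eq:moll}, the matrix $G$ differs from $\operatorname{diag}(\ww)$ by at most $C(s+t_0)$. Fix $\rho$ and $t_0$, independently of $a$, so that $G$ is invertible and $\|G^{-1}\|\le2/\min_i\ww^i$. Define
\[
\xi=G^{-1}(\ww-V(a)),\qquad K(x)=\int_{-\infty}^{x^1}\rho(t,x')\de t,\qquad f=\sum_{i=1}^k\xi^i\,K*\chi_i.
\]
Since $\nabla K$ is bounded, $|\nabla f|\le C|V(a)-\ww|$, which is at most $1/2$ after decreasing $t_0$. Thus $S(x)=x+f(x)e_1$ is a diffeomorphism of $\R^N$, with Jacobian $1+\partial_1f=1+\sum_i\xi^i\rho*\chi_i$. It follows that $V(a\circ S^{-1})=V(a)+G\xi=\ww$. Therefore
\[
\cI\le\cP(a\circ S^{-1})\le\big(1+\|\nabla f\|_\infty\big)^{N-1}\cP(a)\le\cP(a)+L|V(a)-\ww|.\qedhere
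\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:binding}]
We shall take $\eta_0\le1$, so we may assume $\cP(a)+\cP(b)\le\cI+1$. Use \eqref{eq:moll} with $\rho=\chi_{B_s}/|B_s|$. For a small $s=s(\delta)$ it gives
\[
\int_{\Omega_a}(1-\rho*\chi_{\Omega_a})<\frac\delta3\le\frac{|\Omega_a|}3.
\]
So $\Omega_a$ fills more than two thirds of some ball of radius $s$, and the same holds for $\Omega_b$. Hence some translate of $\Omega_b$ meets $\Omega_a$ in volume at least $|B_s|/3$, while distant translates miss it. By continuity, for any $0<t\le\min\{t_0,|B_s|/3\}$ we can translate $b$ so that $|\Omega_a\cap\Omega_b|=t$.

The cluster $c$ of Lemma~\ref{lem:merge} then satisfies $|V(c)-\ww|\le t$. Lemma~\ref{lem:volume} and the isoperimetric inequality give
\[
\cP(a)+\cP(b)\ge\cP(c)+\kappa\Per(\Omega_a\cap\Omega_b)\ge\cI-Lt+\kappa N|B_1|^{1/N}t^{1-1/N}.
\]
The right side exceeds $\cI$ for a small $t$ that does not depend on $a$ or $b$.
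\end{proof}

To pass to the manifold, we cut it into small cells and lay them out in $\R^N$.

\begin{proof}[Proof of Proposition~\ref{prop:bary}]
Let $\Lambda=\max_i|z_i|$, and fix $0<\delta<\min\{\sum_i\ww^i,\ \tau|\vv|/(4\Lambda)\}$. Take $\eta_0$ from Proposition~\ref{prop:binding} and set $\eta=\eta_0/3$. Choose $\ell<\ell_0/2$ so small that $(1+2C_0\ell)(\cI+\eta)\le\cI+2\eta$ and that $\Psi_p(B_{2\ell})$ lies within Euclidean distance $\tau/2$ of $p$ for every $p$. Choose finitely many points $p_j$ such that the sets $\Psi_j(B_\ell)$ cover $M$, where $\Psi_j=\Psi_{p_j}$. These choices, and the constants $C$ below, do not depend on $\alpha$.

Fix $\alpha$, and suppose that $\eps_n\to0$, $\cE_{\eps_n,\alpha\vv}(u_n)<\sigma_\eta(\alpha)$ and $\bary(u_n)\notin\mathcal T$. Apply Proposition~\ref{prop:gamma}(i) to $u_n\circ\Psi_j$ on $B_{2\ell}$, for each $j$. A subsequence converges in $L^1(M)$ to a function $u$ whose values are wells. Since $\int_Mu\de v_g=\alpha\vv$, the set $\{u=z_i\}$ has volume $\alpha\ww^i$ for $1\le i\le k$ and is null for $i>k$.

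Let $F$ be the set of points at which $\{u\ne0\}$ does not have density zero. By Lebesgue's density theorem, $F$ has volume $\alpha\sum_i\ww^i$. Using polar coordinates, choose $\ell_j\in(\ell,2\ell)$ so that the spheres $\Sigma_j=\Psi_j(\partial B_{\ell_j})$ satisfy $\cH(F\cap\Sigma_j)\le C\alpha$. The open sets
\[
O_j=\Psi_j(B_{\ell_j})\setminus\bigcup_{i<j}\Psi_i(\overline B_{\ell_i})
\]
are disjoint, cover $M$ up to a null set, and have their boundaries in $\bigcup_i\Sigma_i$. Extended by zero, $a_j=(u\chi_{O_j})\circ\Psi_j$ is a cluster, and $\sum_jV(a_j)=\alpha\ww$. Each jump point of $a_j$ lies in $\Psi_j^{-1}(O_j)$ or in $\Psi_j^{-1}(F\cap\bigcup_i\Sigma_i)$. Proposition~\ref{prop:gamma}(i) and Lemma~\ref{lem:charts} therefore give
\[
\sum_j\cP(a_j)\le(1+2C_0\ell)\,\sigma_\eta(\alpha)+C\alpha\le\big(\cI+2\eta+C\alpha^{1/N}\big)\alpha^{1-1/N}.
\]
Choose $\alpha_2$ with $C\alpha_2^{1/N}\le\eta$, and let $\alpha<\alpha_2$. Then the last expression is less than $(\cI+\eta_0)\alpha^{1-1/N}$.

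Dilate the $a_j$ by $\alpha^{-1/N}$ and translate them far apart, so that the sum of any subfamily is a cluster. Proposition~\ref{prop:binding} shows that the indices cannot be divided into two groups with $\sum|\Omega_{a_i}|\ge\delta\alpha$ in each. Let $j$ be the first index with $\sum_{i\le j}|\Omega_{a_i}|\ge\delta\alpha$. Then the sums over $i<j$ and over $i>j$ are both less than $\delta\alpha$. Hence $\int_{M\setminus O_j}|u|\de v_g\le2\delta\alpha\Lambda$, while $\int_M|u|\de v_g\ge\alpha|\vv|$. It follows that
\[
|\bary(u)-p_j|\le\frac\tau2+\frac{2\delta\Lambda}{|\vv|}<\tau.
\]
Thus $\bary(u_n)\to\bary(u)\in\mathcal T$, a contradiction because $\mathcal T$ is open.
\end{proof}

\section{Proof of the Main Result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\eta$ and $\alpha_2$ from Proposition~\ref{prop:bary}, and then $\alpha_1$ from Proposition~\ref{prop:photo}. Choose $\alpha^*\le\min\{\alpha_1,\alpha_2\}$ so that $\bar u=\alpha\vv/\vol_g(M)$ is not a well for any $\alpha\in(0,\alpha^*)$. Given such an $\alpha$, choose $\eps^*$ so that, for $\eps<\eps^*$, both propositions apply and
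\[
\cE_{\eps,\alpha\vv}(\bar u)=\eps^{-1}\vol_g(M)\,W(\bar u)>\sigma_\eta(\alpha).
\]
The map $\beta=\pi\circ\bary$ is continuous on $\{\cE_{\eps,\alpha\vv}<\sigma_\eta(\alpha)\}$. Since $|\bary(\varphi(p))-p|\le\tau/2$, the formula
\[
(t,p)\mapsto\pi\big((1-t)p+t\bary(\varphi(p))\big)
\]
defines a homotopy from the identity to $\beta\circ\varphi$. Theorem~\ref{thm:abstract} now gives (ii), as well as $\cat(M)$ critical points below the level $\sigma_\eta(\alpha)$. The constant $\bar u$ is one more critical point, which proves (i).
\end{proof}

\appendix
\section{A Constraint Outside the Cone}\label{app}

This appendix justifies Remark~\ref{rem:cone} and is not used above. Let $M$ be a flat two-torus and $m=1$. Let $W(u)=\frac12u^2(1-u)^2$ on $[-1,2]$, continued so that $W''>0$ outside this interval and $W=|u|^{5/2}$ near infinity. This potential is admissible in \cite{ACNPP}. We show that, for every $\eps$, each critical point of negative mean is constant. Replacing $u$ by $-u$ gives the example with $z_1=-1$ and $\vv=1$.

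Suppose that $u$ is a nonconstant critical point of negative mean. Rescale the torus so that $\Delta u=W'(u)-\lambda$. Then $W'(\max u)\le\lambda\le W'(\min u)<0$. Since $W'$ increases on $(-\infty,0]$, this forces $\max u\in(\frac12,1)$. Hence $\lambda=W'(-s)$ for some $s\in(0,1)$, and $u\ge-s$. By the strong maximum principle, $w=u+s$ is positive. It solves $\Delta w=F'(w)$, where
\[
F=w^2G,\qquad G=\tfrac12(w-b)^2+c,\qquad b=1+2s,\qquad c=s+s^2.
\]
Put $h=\log w$, $P=|\nabla h|^2-2G$, and $\dot G=\mathrm dG/\mathrm dh=w(w-b)<0$.

Modica's estimate \cite{Modica} says that a bounded $C^3$ solution of $\Delta w=F'(w)$ on $\R^N$, with $0\le F\in C^2(\R)$, satisfies $|\nabla w|^2\le2F(w)$. Our $F$ is positive on the compact range of $w$, so we may lower it there by a small constant before applying the estimate. This gives $P<0$. Direct computation yields
\[
\Delta h=\dot G-P,\qquad\tfrac12\Delta P=|\nabla^2h|^2-\dot G^2+\dot GP-\nabla h\cdot\nabla P.
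\]
If $\nabla h\ne0$ at a maximum point of $P$, then $\nabla P=0$ makes $\dot G$ an eigenvalue of $\nabla^2h$ there. This gives $\frac12\Delta P\ge\dot GP>0$, which is impossible. So $\nabla h=0$ at that point, and $P\le-2c$ everywhere. Averaging the first identity, with bars denoting means, we get $b\,\overline w\ge-\overline{\dot G}=-\overline P\ge2c>bs$. Thus $u$ has positive mean, a contradiction.

\section*{List of Notations}

\begin{itemize}
\item[] $z_0,\dots,z_m$, $\mathcal C$, $d$: the wells, the cone they generate, and the distance induced by $W$;
\item[] $\ww$: the positive coordinates of $\vv$ in the basis of wells;
\item[] $\Omega_a$, $V(a)$, $\cP(a)$: the occupied region, volume vector and weighted perimeter of a cluster;
\item[] $\cI$, $\sigma_\eta(\alpha)$: the infimum of $\cP$ at volume $\ww$, and the level $(\cI+\eta)\alpha^{1-1/N}$;
\item[] $E_\eps$, $\cE_{\eps,\vv}$: the energy on $\R^N$, and the constrained energy on $M$;
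\item[] $\Psi_p$, $\varphi$, $\beta$: the volume-preserving charts, the photography map and the barycenter map.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AC} S.~M. Allen and J.~W. Cahn, A microscopic theory for antiphase boundary motion and its application to antiphase domain coarsening, \emph{Acta Metall.} {\bf 27} (1979) 1085--1095.

\bibitem{Almgren} F.~Almgren, Existence and regularity almost everywhere of solutions to elliptic variational problems with constraints, \emph{Mem. Amer. Math. Soc.} {\bf 4} (1976).

\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press (2000).

\bibitem{ACNPR} J.~H. Andrade, J.~Conrado, S.~Nardulli, P.~Piccione and R.~Resende, Multiplicity of solutions to the multiphasic Allen--Cahn--Hilliard system with a small volume constraint on closed parallelizable manifolds, \emph{J. Funct. Anal.} {\bf 286} (2024) 110345.

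\bibitem{ACNPP} J.~H. Andrade, D.~Corona, S.~Nardulli, P.~Piccione and R.~Ponciano, From bubbles to clusters: Multiple solutions to the Allen--Cahn system (2024), arXiv:2410.17026.

\bibitem{ANP} J.~H. Andrade, S.~Nardulli and R.~Ponciano, Survey on topological methods for Allen--Cahn equations and systems (2026), arXiv:2604.23920.

\bibitem{Baldo} S.~Baldo, Minimal interface criterion for phase transitions in mixtures of Cahn--Hilliard fluids, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 7} (1990) 67--90.

\bibitem{BC1} V.~Benci and G.~Cerami, The effect of the domain topology on the number of positive solutions of nonlinear elliptic problems, \emph{Arch. Rational Mech. Anal.} {\bf 114} (1991) 79--93.

\bibitem{BC2} V.~Benci and G.~Cerami, Multiple positive solutions of some elliptic problems via the Morse theory and the domain topology, \emph{Calc. Var. Partial Differential Equations} {\bf 2} (1994) 29--48.

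\bibitem{BCNOP} V.~Benci, D.~Corona, S.~Nardulli, L.~E. Osorio Acevedo and P.~Piccione, Corrigendum to \cite{BNOP}, \emph{Nonlinear Anal.} {\bf 238} (2024) 113389.

\bibitem{BNOP} V.~Benci, S.~Nardulli, L.~E. Osorio Acevedo and P.~Piccione, Lusternik--Schnirelman and Morse theory for the van der Waals--Cahn--Hilliard equation with volume constraint, \emph{Nonlinear Anal.} {\bf 220} (2022) 112851.

\bibitem{CH} J.~W. Cahn and J.~E. Hilliard, Free energy of a nonuniform system, I. Interfacial free energy, \emph{J. Chem. Phys.} {\bf 28} (1958) 258--267.

\bibitem{Chang} K.-C. Chang, \emph{Infinite dimensional Morse theory and multiple solution problems}, Birkh\"auser (1993).

\bibitem{CDL} S.~Conti and C.~De Lellis, Sharp upper bounds for a variational problem with singular perturbation, \emph{Math. Ann.} {\bf 338} (2007) 119--146.

\bibitem{KT} J.~Kleinberg and \'E.~Tardos, Approximation algorithms for classification problems with pairwise relationships: metric labeling and Markov random fields, \emph{J. ACM} {\bf 49} (2002) 616--639.

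\bibitem{Knothe} H.~Knothe, Contributions to the theory of convex bodies, \emph{Michigan Math. J.} {\bf 4} (1957) 39--52.

\bibitem{Leonardi} G.~P. Leonardi, Infiltrations in immiscible fluids systems, \emph{Proc. Roy. Soc. Edinburgh Sect. A} {\bf 131} (2001) 425--436.

\bibitem{Lieb} E.~H. Lieb, On the lowest eigenvalue of the Laplacian for the intersection of two domains, \emph{Invent. Math.} {\bf 74} (1983) 441--448.

\bibitem{Lions} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 1, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 1} (1984) 109--145.

\bibitem{Modica} L.~Modica, A gradient bound and a Liouville theorem for nonlinear Poisson equations, \emph{Comm. Pure Appl. Math.} {\bf 38} (1985) 679--684.

\bibitem{NP} S.~Nardulli and A.~Pratelli, Connectedness properties of small minimal clusters in Riemannian or Finsler manifolds (2025), arXiv:2504.20587.

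\bibitem{Palais} R.~S. Palais, Lusternik--Schnirelman theory on Banach manifolds, \emph{Topology} {\bf 5} (1966) 115--132.

\bibitem{Poliakovsky} A.~Poliakovsky, Upper bounds for singular perturbation problems involving gradient fields, \emph{J. Eur. Math. Soc.} {\bf 9} (2007) 1--43.

\bibitem{Song} A.~Song, Existence of infinitely many minimal hypersurfaces in closed manifolds, \emph{Ann. of Math. (2)} {\bf 197} (2023) 859--895.

\bibitem{White} B.~White, Existence of least-energy configurations of immiscible fluids, \emph{J. Geom. Anal.} {\bf 6} (1996) 151--161.

\bibitem{Yau} S.~T. Yau, Problem section, \emph{Seminar on Differential Geometry}, Ann. of Math. Stud., vol.~102, Princeton University Press (1982) 669--706.

\end{thebibliography}
\end{document}
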